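\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\ma}{\mathbb R^{Nn}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of local Lipschitz regularity]{A short proof of local Lipschitz regularity for degenerate elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $L^\infty$-gradient bound of Duzaar \& Mingione for non-homogeneous equations and systems of $p$-Laplacean type, and of the resulting $L(n,1)$ criterion for Lipschitz continuity. The bound is reduced to one estimate for vector fields with linear growth, in which $p$ does not appear. The only regularity result we use is the $W^{2,2}$-regularity given by difference quotients for such fields. A single argument covers equations and systems, for all $p>1$.
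\end{abstract}

\maketitle

\section{Introduction and results}

This paper is about the local boundedness of the gradient of solutions to
\begin{equation}\label{eq}
-\divo a(Du)=V\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\er^n$ is open, $n\ge2$, and $u\colon\Omega\to\er^N$, $N\ge1$. The model is the $p$-Laplacean system
\[
-\divo(|Du|^{p-2}Du)=V,\qquad p>1.
\]
Duzaar \& Mingione \cite{DM} proved that $Du$ is locally bounded as soon as the potential
\[
\PP^V(x,R):=\int_0^R\Big(\varrho^{2-n}\int_{B(x,\varrho)}|V|^2\,dy\Big)^{1/2}\frac{d\varrho}{\varrho}
\]
is bounded. For $n\ge3$ this happens when $V$ belongs to the Lorentz space $L(n,1)$, which is the sharp condition already for the Poisson equation.

Their result has since been extended in several directions. Cianchi \& Maz'ya \cite{CM1,CM2} obtained global bounds for isotropic operators by integrating over the level sets of $|Du|$. Kuusi \& Mingione \cite{KM1,KM2,KM3} obtained gradient continuity and pointwise Riesz potential estimates, by a longer comparison argument resting on the $C^{1,\alpha}$-theory of the homogeneous problem. Closest to the present paper are the work of Beck \& Mingione \cite{BM} and the streamlined account in \cite{M}, where the method of \cite{DM} is refined and extended to nonuniformly elliptic problems. Our aim is to prove the gradient bound of \cite{DM}, in full generality, with fewer and more elementary tools.

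\subsection{Results}
Fix $p>1$, $s\ge0$ and $0<\nu\le L$, and set
\[
\mu(t):=(s^2+t^2)^{\frac{p-2}{2}}.
\]
We assume that $a\colon\ma\to\ma$ is continuous, is of class $C^1$ outside the origin, and satisfies
\begin{equation}\label{asp}
\nu\mu(|z|)|\xi|^2\le\langle\partial a(z)\xi,\xi\rangle,\qquad |\partial a(z)|\le L\mu(|z|)
\end{equation}
for all $z\ne0$ and all $\xi$. The matrix $\partial a$ need not be symmetric. When $N>1$, and only then, we also assume the structure condition of Uhlenbeck \cite{U}:
\begin{equation}\label{uh}
a(z)=g(|z|^2)z,\qquad g\in C^1((0,\infty)).
\end{equation}
Solutions are understood in the sense of distributions, and $V$ is extended by zero outside $\Omega$.

\begin{theorem}\label{main}
Let $u\in W^{1,p}_{\loc}(\Omega,\er^N)$ solve \eqref{eq} with $V\in L^2(\Omega,\er^N)$. Assume \eqref{asp} and, if $N>1$, also \eqref{uh}. Then, for every ball $B_R\subset\Omega$,
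\begin{equation}\label{apl}
\|Du\|_{L^\infty(B_{R/2})}\le c\fint_{B_R}(s+|Du|)\,dx+c\,\|\PP^V(\cdot,R)\|_{L^\infty(B_R)}^{\frac1{p-1}},
\end{equation}
where $c$ depends only on $n,p,\nu,L$.
\end{theorem}

By H\"older's inequality, this contains both the scalar and the vectorial estimates of \cite[Theorems 1.1 and 1.3]{DM}, which are stated with an $L^p$-average. The further assumption $V\in L^{np/(np-n+p)}$ made there is not needed. For the next statement we set
\[
\|V\|_{L(n,1)(B)}:=\int_0^\infty|\{x\in B:|V(x)|>t\}|^{1/n}\,dt .
\]

\begin{theorem}\label{lorentz}
In the setting of Theorem \ref{main}, let $n\ge3$. Then, for every ball $B_R\subset\Omega$,
\[
\|Du\|_{L^\infty(B_{R/2})}\le c\fint_{B_R}(s+|Du|)\,dx+c\,\|V\|_{L(n,1)(B_R)}^{\frac1{p-1}},
\]
where $c\equiv c(n,p,\nu,L)$. In particular, $Du$ is locally bounded if $V\in L(n,1)$ locally in $\Omega$.
\end{theorem}

This is \cite[Theorem 1.2]{DM} and its vectorial analogue, written on balls and with the power $1/(p-1)$ dictated by scaling. We do not revisit the applications given in \cite{DM} to existence for right-hand sides depending on $Du$.

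\subsection{Technical novelties}
The proof in \cite{DM} starts from the $C^{1,\alpha}$-regularity of solutions to regularized problems with $p$-growth. It derives a Caccioppoli inequality for the Bernstein function $(s^2+|Du|^2)^{p/2}$, with $\|Du\|_{L^\infty}$ on the right-hand side. An iteration over levels gives a potential estimate, and a second iteration, over radii, removes $\|Du\|_{L^\infty}$. We keep the idea of combining the differentiated equation with De Giorgi's truncations, and we simplify the proof in three ways.

\emph{Only the case $p=2$ is estimated.} The basic estimate, Lemma \ref{pot}, concerns $|Du|$ itself and fields with linear growth. Its constant depends only on the ellipticity ratio on a set $\{|Du|>k_0\}$. Near a point where a weighted supremum of $|Du|$ is almost attained, with $|Du|=M$ at that point, we have $|Du|\approx M$ on $\{|Du|>M/2\}$. Hence the lemma applies with $k_0=M/2$, and \eqref{apl} follows. There is no Bernstein function, no iteration over radii, and no distinction between $p<2$ and $p\ge2$.

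\emph{No gradient regularity theory is quoted.} The test field we use is a Lipschitz function of $Du$, so it is admissible for every $W^{2,2}$-solution. Lemma \ref{pot} therefore needs no a priori bound on $Du$. Applied first with $k_0=0$, it supplies the qualitative boundedness that \cite{DM} takes from the $C^{1,\alpha}$-theory. In particular, the classical Lipschitz bound for $p$-harmonic maps is proved along the way.

\emph{The iteration over levels is one inequality.} It takes the form of the almost monotonicity formula \eqref{mono}, whose proof has no alternatives to discuss.

The individual devices have precedents. Formula \eqref{mono} is a reformulation of the choice of levels of Kilpel\"ainen \& Mal\'y \cite{KiM}, used also in \cite{DM,BM}, and the computation for systems goes back to \cite{U}. The truncation $(|z|-k)_+z/|z|$ is familiar from very degenerate equations \cite{BCS} and from the vectorial De Giorgi method \cite{BDNS}. Approximation by fields with linear growth is used in \cite{CM1,CM2}. The weighted maximum point is a standard device of geometric analysis, see \cite{S}. A different reduction to uniformly elliptic estimates, through constants depending on $\|Du\|_{L^\infty}$, is central in \cite{BM,M}. What we contribute is the way these devices are combined, which makes the remaining steps unnecessary.

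\section{Preliminaries}

Unless otherwise indicated, $c\ge1$ denotes a constant depending only on $n,p,\nu,L$. Repeated indices are summed. Elements of $\ma$ carry the Euclidean norm, and linear maps such as $\partial a(z)$ carry the operator norm. We set
\[
p_-:=\min\{1,p-1\},\qquad p_+:=\max\{1,p-1\}.
\]
Since $t\mu'(t)/\mu(t)$ lies between $0$ and $p-2$, we have $(t\mu)'\ge p_-\mu$. Subtracting a constant from $a$ we may assume $a(0)=0$, which is automatic under \eqref{uh}. Integrating \eqref{asp} along rays gives the first of the following inequalities, and the second is immediate:
\begin{equation}\label{growth}
|a(z)|\le \frac{L}{p_-}\,|z|\mu(|z|),\qquad\qquad t\mu(t)\ge\frac{t^{p-1}}2\quad\text{for }t>s.
\end{equation}
H\"older's inequality and Sobolev's inequality in $W^{1,1}$, applied to $\varphi^2$, give
\begin{equation}\label{sob}
\|\varphi\|_{L^2}\le c(n)\,|\{\varphi\ne0\}|^{1/n}\|D\varphi\|_{L^2}
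\end{equation}
for every compactly supported $\varphi\in W^{1,2}(\er^n)$.

We call a field $A\in C^1(\ma,\ma)$ \emph{regular} if $\partial A$ is bounded and uniformly positive definite and if, when $N>1$, it has the form $A(z)=\gamma(|z|)z$ with $\gamma\in C^1((0,\infty))$. For a regular field $A$, a ball $B$ and $f\in L^2(B,\er^N)$, we use two textbook facts about
\begin{equation}\label{reg}
-\divo A(Dw)=f\qquad\text{in }B.
\end{equation}
\begin{itemize}
\item For every $w_0\in W^{1,2}(B,\er^N)$ there is a solution $w\in w_0+W^{1,2}_0(B,\er^N)$. Indeed, the operator is Lipschitz and strongly monotone, so the contraction principle applies.
\item Every solution $w\in W^{1,2}(B,\er^N)$ belongs to $W^{2,2}_{\loc}(B,\er^N)$. This follows by testing with $\Delta_{-h}(\eta^2\Delta_hw)$, where $\Delta_h$ is a difference quotient and $\eta$ is a cut-off function; see \cite[Chapter 8]{G}.
\end{itemize}

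\subsection{Smoothing}
We replace $a$, near zero and near infinity, by multiples of the identity.

\begin{lemma}\label{smooth}
For every $\ep\in(0,1)$ there are a regular field $A\equiv a_\ep$ and a smooth positive function $\lambda\equiv\lambda_\ep$ on $[0,\infty)$ such that, with $h(t):=t\lambda(t)$,
\begin{gather}
\lambda(t)=\mu(t)\quad\text{for }\ep\le t\le1/\ep,\label{same}\\
\tau^{p_-}h(t)\le h(\tau t)\le\tau^{p_+}h(t)\quad\text{for }t>0,\ \tau\ge1,\label{doub}\\
c^{-1}\lambda(|z|)|\xi|^2\le\langle\partial A(z)\xi,\xi\rangle,\qquad|\partial A(z)|\le c\lambda(|z|).\label{ell}
\end{gather}
Moreover, $a_\ep\to a$ uniformly on bounded sets as $\ep\to0$.
\end{lemma}

\begin{proof}
Let $\kappa>0$. Using a cut-off function in the variable $\log t$, choose $\chi\in C_0^\infty((0,\infty),[0,1])$ with $\chi=1$ on $[\ep,1/\ep]$ and $t|\chi'(t)|\le\kappa$. Let $\zeta\in C_0^\infty((0,\infty),[0,1])$ equal $1$ on an interval containing the support of $\chi$. Define
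\[
\lambda(t):=\mu(1)\exp\int_1^t\zeta\,\frac{\mu'}{\mu},\qquad b(z):=\lambda(|z|)z,\qquad A:=\chi a+(1-\chi)b,
\]
where $\chi\equiv\chi(|z|)$. Then $\lambda$ is constant near zero and near infinity, and it equals $\mu$ on the support of $\chi$. Moreover $p_-\le th'/h\le p_+$, which gives \eqref{doub}. We have
\[
\partial A=\chi\,\partial a+(1-\chi)\,\partial b+\chi'\,(a-b)\otimes z/|z| .
\]
The matrix $\partial b$ is symmetric, and its eigenvalues $\lambda$ and $h'$ lie in $[p_-\lambda,p_+\lambda]$. By \eqref{growth}, the last term has norm at most $\kappa(1+L/p_-)\lambda$. Thus \eqref{ell} holds for small $\kappa\equiv\kappa(p,\nu,L)$. The structure \eqref{uh} is preserved, so $A$ is regular. Finally, $A=a$ for $\ep\le|z|\le1/\ep$, while $|A-a|\le c\,\ep\mu(\ep)$ for $|z|\le\ep$, and $\ep\mu(\ep)\to0$.
\end{proof}

By \eqref{doub}, $h$ is increasing and $\lambda$ takes comparable values at comparable arguments. Given $y,\xi\in\ma$, we have $|y+t\xi|\ge(|y|+|\xi|)/6$ either for all $t\in[0,1/4]$ or for all $t\in[3/4,1]$. Integrating \eqref{ell} along the segment therefore gives
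\begin{equation}\label{mon}
\lambda(|y|+|\xi|)\,|\xi|^2\le c\,\langle A(y+\xi)-A(y),\xi\rangle .
\end{equation}

\section{Theorem \ref{main}}

We may assume that $P:=\|\PP^V(\cdot,R)\|_{L^\infty(B_R)}$ is finite. We set $B:=B_{3R/4}$ and $d(x):=\dist(x,\partial B)$.

\medskip
\emph{Step 1: Approximation.} Let $\phi_\delta\ge0$ be a standard mollifier, with $0<\delta<R/8$. On $\overline B$ define the smooth maps
\[
\bar u:=u*\phi_\delta,\qquad S:=a(Du)*\phi_\delta,\qquad f:=V*\phi_\delta ,
\]
so that $-\divo S=f$. Minkowski's inequality gives
\begin{equation}\label{potf}
\PP^f(x,d(x))\le\int\phi_\delta(y)\,\PP^V(x-y,R)\,dy\le P\qquad\text{for all }x\in B.
\end{equation}
As $\delta\to0$, we have $D\bar u\to Du$ in $L^p(B)$. By \eqref{growth}, both $S$ and $a(D\bar u)$ then converge to $a(Du)$ in $L^{p'}(B)$. Hence
\[
\omega:=\delta+\|S-a(D\bar u)\|_{L^{p'}(B)}\to0 .
\]
The function
\[
G:=1+s+|D\bar u|+\big(|S-a(D\bar u)|/\omega\big)^{\frac1{p-1}}
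\]
is bounded for each $\delta$, and $\int_BG^p\,dx\le C$ with $C$ independent of $\delta$. Choose $\ep\equiv\ep(\delta)<\min\{1,\delta\}$ so small that $G\le1/\ep$ and $|a_\ep(D\bar u)-a(D\bar u)|\le\omega$ in $B$. Let $A,\lambda,h$ be given by Lemma \ref{smooth} for this $\ep$. By \eqref{growth} and \eqref{same},
\begin{equation}\label{GG}
|S-A(D\bar u)|\le2\omega G^{p-1},\qquad G^{p-1}\le2h(G).
\end{equation}
Let $w\equiv w_\delta\in\bar u+W^{1,2}_0(B,\er^N)$ solve \eqref{reg}. We claim that
\begin{equation}\label{conv}
Dw_\delta\to Du\quad\text{in }L^1(B)\text{ as }\delta\to0.
\end{equation}

Put $e:=|Dw-D\bar u|$. Testing $\divo(A(Dw)-S)=0$ with $w-\bar u$, and using \eqref{mon} and \eqref{GG}, we get
\[
\int_B\lambda(|D\bar u|+e)\,e^2\,dx\le c\,\omega\int_BG^{p-1}e\,dx .
\]
Fix $\tau\in(0,1)$. Where $e>\tau G$ we have $e\le|D\bar u|+e\le2e/\tau$, and so
\[
G^{p-1}\le2h(e/\tau)\le c(\tau)\,\lambda(|D\bar u|+e)\,e .
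\]
Where $e\le\tau G$ we have $G^{p-1}e\le\tau G^p$. Therefore
\[
\int_BG^{p-1}e\,dx\le C\tau+c(\tau)\,\omega\int_BG^{p-1}e\,dx .
\]
For small $\delta$ the last term can be absorbed. Since $G\ge1$, it follows that $\limsup_{\delta\to0}\int_Be\,dx\le C\tau$. As $\tau$ is arbitrary, \eqref{conv} follows.

\medskip
\emph{Step 2: A Caccioppoli inequality.} In this step and the next, $A$ can be any regular field, and $w$ any $W^{1,2}$-solution of $-\divo A(Dw)=f\in L^2$ in a ball $B_r\equiv B(x,r)$. We write
\[
v:=|Dw|,\qquad v_k:=(v-k)_+ .
\]
We assume that there are numbers $k_0\ge0$, $\ell>0$ and $K\ge1$ such that, for all $\xi$,
\begin{equation}\label{above}
\ell|\xi|^2\le\langle\partial A(Dw)\xi,\xi\rangle,\quad|\partial A(Dw)|\le K\ell\qquad\text{a.e. in }B_r\cap\{v>k_0\}.
\end{equation}
In these two steps the constants $c$ depend only on $n$ and $K$.

\begin{lemma}\label{caccio}
Under \eqref{above}, for every $k>k_0$ and every non-negative $\eta\in C_0^\infty(B_r)$,
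\begin{equation}\label{cacc}
\int|D(\eta v_k)|^2\,dy\le c\int\big(v_k^2|D\eta|^2+\ell^{-2}\eta^2|f|^2\big)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Dividing $A$ and $f$ by $\ell$, we may assume $\ell=1$. Both $Dw$ and $\sigma:=A(Dw)$ belong to $W^{1,2}_{\loc}$. On $\{v>k\}$ put $\theta:=1-k/v$ and $Z:=Dw/v$, and put $\theta:=0$, $Z:=0$ elsewhere. Note that $\theta$ is a Lipschitz function of $v$. The test field
\[
\Psi:=\eta^2\theta\,Dw
\]
satisfies
\[
D_i\Psi^\alpha_j=\eta^2\theta D_{ij}w^\alpha+Y_iZ^\alpha_j,\qquad Y:=vD(\eta^2\theta)=\eta^2(1-\theta)Dv_k+2\eta v_kD\eta .
\]
Thus $\Psi$ belongs to $W^{1,2}$ and has compact support. Two integrations by parts, justified by approximating $\Psi$ with smooth fields, give
\begin{equation}\label{id}
\int D_j\sigma_i^\alpha\,D_i\Psi_j^\alpha\,dy=\int D_i\sigma_i^\alpha\,D_j\Psi_j^\alpha\,dy=-\int f\cdot\divo\Psi\,dy .
\end{equation}

We claim that, a.e. on $\{v>k\}$, there is an $n\times n$ matrix $\mathcal B$ such that
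\begin{equation}\label{BB}
Z^\alpha_jD_j\sigma^\alpha_i=(\mathcal BDv)_i,\qquad\langle\mathcal B\xi,\xi\rangle\ge|\xi|^2,\qquad|\mathcal B|\le K .
\end{equation}
Indeed, $D_j\sigma=\partial A(Dw)D_jDw$ and $D_iv=Z_j^\alpha D_{ij}w^\alpha$. If $N=1$, this gives \eqref{BB} with $\mathcal B=\partial A(Dw)$. If $N>1$, then
\[
D_j\sigma_i^\alpha=\gamma(v)D_{ij}w^\alpha+v\gamma'(v)Z_i^\alpha D_jv,\qquad\text{so that}\qquad\mathcal B=\gamma(v)I+v\gamma'(v)Z^TZ .
\]
Since $|Z|=1$, we have $0\le Z^TZ\le I$. Hence the eigenvalues of the symmetric matrix $\mathcal B$ lie between $\gamma$ and $\gamma+v\gamma'$. These two numbers are the eigenvalues of $\partial A(Dw)$, so they belong to $[1,K]$. This proves \eqref{BB}.

Now define $Q\ge0$ by
\[
Q^2:=\theta|D^2w|^2+(1-\theta)|Dv_k|^2 .
\]
Then $\theta|D^2w|\le Q$. Also $|Dv_k|\le Q$, because $|Dv_k|\le|D^2w|$. By \eqref{above} and \eqref{BB},
\begin{align*}
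D_j\sigma_i^\alpha D_i\Psi_j^\alpha&\ge\eta^2Q^2-2K\eta Q\,v_k|D\eta|,\\
|\divo\Psi|&\le(\sqrt n+1)\,\eta^2Q+2\eta v_k|D\eta| .
\end{align*}
Inserting these bounds in \eqref{id} and using Young's inequality, we obtain
\[
\int\eta^2Q^2\,dy\le c\int\big(v_k^2|D\eta|^2+\eta^2|f|^2\big)\,dy ,
\]
and \eqref{cacc} follows.
\end{proof}

\emph{Step 3: An almost monotone quantity.}

\begin{lemma}\label{pot}
Under \eqref{above}, if the center $x$ of $B_r$ is a Lebesgue point of $v$, then
\[
v(x)\le k_0+c\Big(\fint_{B_r}v^2\,dy\Big)^{1/2}+\frac c\ell\,\PP^f(x,r).
\]
\end{lemma}

\begin{proof}
For $0<\varrho\le r$, and for a number $\Lambda\ge1$ to be chosen, set
\begin{gather*}
E(k,\varrho):=\Big(\fint_{B_\varrho}v_k^2\,dy\Big)^{1/2},\qquad F(\varrho):=\frac1\ell\Big(\varrho^{2-n}\int_{B_\varrho}|f|^2\,dy\Big)^{1/2},\\
\Theta(\varrho):=\inf_{k>k_0}\big\{k+2\Lambda E(k,\varrho)\big\}.
\end{gather*}
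Given $k>k_0$, let $k':=k+\Lambda E(k,\varrho)$. By Chebyshev's inequality,
\[
|B_\varrho\cap\{v>k'\}|\le\Lambda^{-2}|B_\varrho| ;
\]
this is also true when $E(k,\varrho)=0$. Take $\eta\in C_0^\infty(B_\varrho,[0,1])$ with $\eta=1$ on $B_{\varrho/2}$ and $|D\eta|\le4/\varrho$. Applying \eqref{sob} to $\eta v_{k'}$, then \eqref{cacc}, and using $v_{k'}\le v_k$, we find
\[
E(k',\varrho/2)\le c\Lambda^{-2/n}\big(E(k,\varrho)+F(\varrho)\big).
\]
Fix $\Lambda\equiv\Lambda(n,K)$ so that $c\Lambda^{-2/n}\le1/2$. Then
\[
k'+2\Lambda E(k',\varrho/2)\le k+2\Lambda E(k,\varrho)+\Lambda F(\varrho).
\]
Taking the infimum over $k$ yields
\begin{equation}\label{mono}
\Theta(\varrho/2)\le\Theta(\varrho)+\Lambda F(\varrho).
\end{equation}
Since $v\le k+v_k$, we have $\fint_{B_\varrho}v\,dy\le\Theta(\varrho)$. Summing \eqref{mono} over dyadic radii therefore gives
\[
v(x)\le\Theta(r/2)+\Lambda\sum_{j\ge1}F(2^{-j}r).
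\]
The first term is at most $k_0+c(\fint_{B_r}v^2\,dy)^{1/2}$. The sum is at most $c\,\ell^{-1}\PP^f(x,r)$, because $F(\varrho)\le c\int_\varrho^{2\varrho}F(t)\,dt/t$.
\end{proof}

\emph{Step 4: Freezing the ellipticity.} We return to $w\equiv w_\delta$ from Step 1, with $v=|Dw|$. Fix any number $T>s+(2P)^{1/(p-1)}$, and let $\delta$ be so small that $\ep\le T\le1/\ep$. Then $P\le h(T)$ by \eqref{growth} and \eqref{same}. We claim that
\begin{equation}\label{apriori}
m:=\|d^{\,n}v\|_{L^\infty(B)}\le c\int_Bv\,dy+cR^nT ,
\end{equation}
with $c\equiv c(n,p,\nu,L)$.

First, $m$ is finite. Indeed, $A$ is regular, so \eqref{above} holds with $k_0=0$ and with $\ell,K$ depending on $\delta$. Lemma \ref{pot} on $B(x,d(x))$, together with \eqref{potf}, gives
\[
v(x)\le C_\delta\big(d(x)^{-n/2}\|v\|_{L^2(B)}+P\big)\qquad\text{for a.e. }x\in B.
\]

We may assume $m>0$. Choose a Lebesgue point $x$ of $v$ with $d(x)^nv(x)>m/2$, and put $M:=v(x)$, $r:=d(x)/2$. In $B_r\equiv B(x,r)$ we have $d\ge r$, and hence
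\[
v\le mr^{-n}\le2^{n+1}M\qquad\text{a.e. in }B_r .
\]
Thus $v$ is comparable to $M$ on $B_r\cap\{v>M/2\}$. By \eqref{doub} and \eqref{ell}, condition \eqref{above} holds with
\[
k_0=M/2,\qquad \ell=\lambda(M)/c,\qquad K=c ,
\]
where now $c$ does not depend on $\delta$. A second application of Lemma \ref{pot} gives
\[
M\le\frac M2+c\Big(M\fint_{B_r}v\,dy\Big)^{1/2}+\frac{cP}{\lambda(M)} .
\]
By Young's inequality and $P\le h(T)$, there is $c_1\equiv c_1(n,p,\nu,L)\ge1$ such that
\[
M\le c_1\fint_{B_r}v\,dy+c_1\frac{h(T)}{h(M)}\,M .
\]
If $M\ge(2c_1)^{1/p_-}T$, the last term is at most $M/2$ by \eqref{doub}. So in every case $M\le c\fint_{B_r}v\,dy+cT$. Since $m\le2(2r)^nM$, this proves \eqref{apriori}.

\medskip
\emph{Step 5: Conclusion.} On $B_{R/2}$ we have $d\ge R/4$, so \eqref{apriori} gives
\[
\|Dw_\delta\|_{L^\infty(B_{R/2})}\le cR^{-n}\int_B|Dw_\delta|\,dx+cT .
\]
By \eqref{conv}, the same inequality holds for $Du$. Letting $T\downarrow s+(2P)^{1/(p-1)}$, we obtain \eqref{apl}. \qed

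\begin{remark}
As in \cite{DM}, the average in \eqref{apl} can be replaced by an $L^t$-average for any $t\in(0,1)$, with $c$ depending also on $t$. It suffices to use the weight $d^{\,n/t}$ in Step 4, together with the bound $v^2\le cM^{2-t}v^t$ in $B_r$.
\end{remark}

\section{Theorem \ref{lorentz}}

We apply Theorem \ref{main} with $\Omega=B_R$, so that $V$ vanishes outside $B_R$. Since $n\ge3$, the characteristic function of a measurable set $U$ satisfies
\[
\PP^{\mathbf 1_U}(x,R)\le\int_0^\infty\big(\varrho^{2-n}\min\{|B_1|\varrho^n,|U|\}\big)^{1/2}\frac{d\varrho}\varrho=c(n)|U|^{1/n}.
\]
Writing $|V|=\int_0^\infty\mathbf 1_{\{|V|>t\}}\,dt$ and using Minkowski's inequality, we get
\[
\PP^V(x,R)\le c(n)\int_0^\infty|\{|V|>t\}|^{1/n}\,dt=c(n)\|V\|_{L(n,1)(B_R)}
\]
for every $x$. The assertion now follows from \eqref{apl}. \qed

\end{document}
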